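\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Lm{\Lambda}
\def\ep{\varepsilon}
\def\cv{{\rm cr}}
\def\rank{{\rm rank}\,}
\def\K{\mathcal{K}}
\def\hH{\widehat{H}}
\def\hb{\hfill$\blacksquare$\medskip}

\title{Anosov's conjecture without the bumpy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it We prove that a Finsler $n$-sphere, $n\ge3$, on which all closed geodesics
have mean index greater than $n-1$ carries at least $n$ prime closed geodesics.
No non-degeneracy is assumed, and the hypothesis holds whenever the reversibility
$\lambda$ and the flag curvature $K$ satisfy
$\left(\frac{\lambda}{\lambda+1}\right)^2<K\le 1$. For even $n$ this is the sharp
bound conjectured by Anosov. For odd $n$ we obtain his bound $n+1$ outside one
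degenerate, resonant case. If in addition the metric is bumpy and the mean indices
are irrational, then the number of prime closed geodesics is either exactly
$2[\frac{n+1}{2}]$ or infinite.}
\end{abstract}

\section{Introduction and main results}

We study the number of closed geodesics on a Finsler sphere $(S^n,F)$. The iterates
of a closed geodesic $c:S^1=\R/\Z\to S^n$ are the curves $c^m(t)=c(mt)$, and $c$ is
{\it prime} if it is not a proper iterate. Closed geodesics which differ by a shift
of the parameter are identified. We write $L(c)$, $i(c)$, $\nu(c)$ for the length,
the Morse index and the nullity of $c$, and $\hat i(c)=\lim_{m\to\infty} i(c^m)/m$
for its mean index. The metric is {\it bumpy} if $\nu(c)=0$ for all closed geodesics,
prime or not. Its {\it reversibility} is $\lambda=\max\{F(-X)\mid F(X)=1\}$.

Katok \cite{Kat} constructed Finsler metrics on $S^n$ with exactly
$$N=2\left[\frac{n+1}{2}\right]$$
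prime closed geodesics. Their lengths have the form $2\pi/(1\pm a_k)$,
$1\le k\le N/2$ (cf. \cite{Zil}). Anosov \cite{Ano} conjectured that no Finsler
metric on $S^n$ has fewer than $N$. W. Wang \cite{Wan} proved this for bumpy metrics
whose flag curvature satisfies
\begin{equation}\label{pinch}
\left(\frac{\lambda}{\lambda+1}\right)^2<K\le 1.
\end{equation}
We drop the bumpy condition, and we replace (\ref{pinch}) by
\begin{equation}\label{mean}
\hat i(c)>n-1\quad\mbox{for every closed geodesic }c.
\end{equation}

{\bf Theorem 1.1.} {\it Let $n\ge3$ and let $(S^n,F)$ satisfy (\ref{mean}). Then
there exist at least $n$ prime closed geodesics. If $n$ is odd, there exist at least
$n+1$ of them, unless some closed geodesic $c$, possibly iterated, has both
$\nu(c)\ge2$ and $\hat i(c)\in2(n-1)\Z$.}

\medskip
Condition (\ref{pinch}) implies (\ref{mean}) by Lemma 2 of \cite{Rad4} (cf. (5.2)
of \cite{Wan}). Also, if $K\ge1$, the index comparison theorem (cf. \cite{Rad3})
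gives $\hat i(c)\ge(n-1)L(c)/\pi$. Hence we obtain the following.

\medskip
{\bf Corollary 1.2.} {\it Let $n\ge3$. Suppose that $(S^n,F)$ satisfies
(\ref{pinch}), or that $K\ge1$ and all closed geodesics are longer than $\pi$. Then
the conclusions of Theorem 1.1 hold. In particular, Anosov's conjecture is true for
all such metrics when $n$ is even.}

\medskip
For bumpy metrics the method also gives an upper bound.

\medskip
{\bf Theorem 1.3.} {\it Let $n\ge3$ and let $(S^n,F)$ be bumpy, satisfy
(\ref{mean}), and have only finitely many prime closed geodesics.

(i) The ratio $\hat i(c)/L(c)$ is independent of $c$. Every prime closed geodesic
$c$ has $i(c)\equiv n-1$ mod $2$, and $i(c^2)-i(c)$ is even for exactly $N$ of them.

(ii) If all mean indices are irrational, then there are exactly $N$ prime closed
geodesics. After rescaling $F$, their lengths are $2\pi/(1\pm a_k)$,
$1\le k\le N/2$, for some $a_k\in(0,1)$.}

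\medskip
{\bf Remark 1.4.} Bangert and Long \cite{BaL} proved Anosov's conjecture for $n=2$.
For bumpy metrics, Duan, Long and Wang \cite{DLW} relaxed (\ref{pinch}) to mild
conditions on the Morse indices; see also \cite{GGM}. For degenerate metrics
satisfying (\ref{pinch}), the known lower bounds are about $n/2$. The most recent
one is $n/2+1$ for even $n\ge4$, due to Dong and Duan \cite{DoD}. Duan and Xie
\cite{DuX} obtained $n$ prime closed geodesics for $n\ge4$ under the stronger
condition $(\frac{2n-3}{n-1})^2(\frac{\lambda}{\lambda+1})^2<K\le1$. It is also
conjectured that the number of prime closed geodesics is always $N$ or infinite.
In this direction, Shelukhin and Zhang \cite{ShZ} showed that, under pinching and
parity assumptions, a hyperbolic closed geodesic forces infinitely many others.
For dynamically convex Reeb flows on $S^{2n-1}$, the counterparts of Theorems 1.1
and 1.3 (i) are due to \c Cineli, Ginzburg and G\"urel \cite{CGG1}; see also
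\cite{CGG2}.

We do not prove the full conjecture. We have not been able to remove (\ref{mean}),
nor the exceptional case for odd $n$ in Theorem 1.1.

\medskip
The proof has three ingredients: the product on Rabinowitz loop homology, Smith
theory, and simultaneous recurrence of the lengths. The plan of combining a Smith
inequality, a bound on the lifetime of homology classes and recurrence is taken from
\cite{CGG1}, which builds on Shelukhin's work \cite{She}. The Rabinowitz product was
used to bound these lifetimes on spheres in Theorem B of \cite{ShZ}. The constant
$\mu$ below comes from the resonance theorem of Hingston and Rademacher \cite{HiR}.
In \cite{CGG1} the total homology vanishes, whereas here it is infinite dimensional
and the plain Smith inequality is too weak. The main new point is the pair of
corrected inequalities in Lemma 4.2. They yield a monotone quantity, and they also
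locate the critical values of the loop homology classes.

Throughout, $n\ge3$, and homology and cohomology have coefficients in $\Z_2$. We
denote by $[x]$ and $\{x\}$ the integer and fractional parts of $x$, and by $\N$ the
positive integers. If there are infinitely many prime closed geodesics there is
nothing to prove, so from now on we assume

\medskip
{\bf (F) The prime closed geodesics on $(S^n,F)$ are $c_1,\ldots,c_p$, with
$p<\infty$.}

\medskip\noindent
We put $L_j=L(c_j)$. Condition (\ref{mean}) is not used before Section 5.

\section{Variational structures of closed geodesics}

Let $\Lm$ be the space of $H^1$-loops in $S^n$, with the $S^1$-action which shifts
the parameter. Put $E(\gamma)=\frac12\int_0^1F(\dot\gamma)^2$ and
$$\Lm^t=\{\gamma\in\Lm\mid \sqrt{2E(\gamma)}<t\},\qquad t>0.$$
We call the numbers $mL_j$, $m\in\N$, {\it critical}, and all other positive
numbers {\it regular}. The homology of $\Lm^t$ changes only at critical values. For
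$t<\min_jL_j$ it is that of the space $S^n$ of constant loops, and it injects into
$H_*(\Lm)$.

For a closed geodesic $c$, let $D_c$ be a small slice through $c$ transverse to the
circle $S^1\cdot c$, and invariant under the isotropy group of $c$. Put
$D_c^-=D_c\cap\{E<E(c)\}$ and $W_*(c)=H_*(D_c^-\cup\{c\},D_c^-)$. We recall the
theory of Gromoll and Meyer \cite{GrM}. For the Finsler case see \S6--7 of
\cite{Rad2} and \S3 of \cite{BaL}.

\medskip
{\bf Proposition 2.1.} {\it (i) $W_k(c)=0$ unless $i(c)\le k\le i(c)+\nu(c)$. The
total dimension of $W_*(c)$ is $1$ if $\nu(c)=0$, and at most $1$ if $\nu(c)=1$.
The total dimension of $W_*(c^m)$ is bounded independently of $m$.

(ii) Let $\tau\in(t,t')$ be the only critical value in $[t,t']$. Then
$H_*(\Lm^{t'},\Lm^t)$ is the direct sum, over the closed geodesics $c$ of length
$\tau$, of the homologies of the mapping tori of the pairs $(D_c^-\cup\{c\},D_c^-)$
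under a generator $T$ of the isotropy group.}

\medskip
In the situation of (ii), let $W_*=\bigoplus_{L(c)=\tau}W_*(c)$. The mapping tori
give the exact sequence
$$W_k\xrightarrow{1-T}W_k\longrightarrow H_k(\Lm^{t'},\Lm^t)\longrightarrow
W_{k-1}\xrightarrow{1-T}W_{k-1}.$$
Let $I_k\subset H_k(\Lm^{t'},\Lm^t)$ be the image of $W_k$, and put
$V_\tau(z)=\sum_k(\dim I_k)z^k$. The kernel and the cokernel of $1-T$ have equal
dimensions, so
\begin{equation}\label{level}
\sum_k\dim H_k(\Lm^{t'},\Lm^t)\,z^k=(1+z)V_\tau(z).
\end{equation}
Hence $H_*(\Lm^t)$ is finite dimensional, with Euler characteristic
\begin{equation}\label{euler}
\chi(\Lm^t)=1+(-1)^n.
\end{equation}
By naturality, the Bockstein homomorphism maps $I_{k+1}$ into $I_k$. If $F$ is
bumpy, then $V_\tau(z)=\sum_{L(c)=\tau}z^{i(c)}$.

We have $|i(c)-\hat i(c)|\le n-1$ (cf. \cite{Rad1}) and $\nu(c)\le2n-2$. Thus, if
the summand of $c$ in $H_k(\Lm^{t'},\Lm^t)$ is non-zero, then
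\begin{equation}\label{supp}
|k-\hat i(c)|\le3n.
\end{equation}

For a pair of $S^1$-spaces, let $\Delta:H_k\to H_{k+1}$ be the operator given by the
action of the fundamental class of $S^1$. Let $Y^s$ be the set $\Lm^s$ of the round
metric of curvature $1$.

\medskip
{\bf Theorem 2.2.} (cf. \cite{CJY}, \cite{Men}) {\it (i) $H_*(\Lm)$ has the basis
$$x_q\in H_{q(n-1)}(\Lm)\ \ (q\ge0),\qquad y_q\in H_{q(n-1)+1}(\Lm)\ \ (q\ge1).$$
For the loop product, $y_1=[S^n]$ is the unit. With $U=y_2$ we have $y_{q+1}=U^q$
and $x_q=x_0U^q$.

(ii) $\Delta x_q=y_q$ for odd $q$. If $n$ and $q\ge2$ are even, then $x_q$ is the
Bockstein of $y_q$.

(iii) For $2\pi j<s\le2\pi(j+1)$, the map $H_*(Y^s)\to H_*(\Lm)$ is injective, with
image spanned by $x_0,\ldots,x_{2j},y_1,\ldots,y_{2j+1}$.}

\medskip
Part (iii) follows from (i). Indeed, the $j$-th critical manifold of the round
metric is the unit tangent bundle, with index $(2j-1)(n-1)$. It contributes exactly
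the degrees of $x_{2j-1},x_{2j},y_{2j},y_{2j+1}$, so no cancellation is possible.
Note that $\dim H_k(\Lm)\le1$ for every $k$, because $n\ge3$.

If $F$ is bumpy, the parity of $i(c^m)$ depends only on the parity of $m$ (cf.
Lemma 4.1 of \cite{Wan}). Put $\hat\chi(c)=(-1)^{i(c)}$ if $i(c^2)-i(c)$ is even,
and $\hat\chi(c)=(-1)^{i(c)}/2$ otherwise. The following identity is needed only
for Theorem 1.3.

\medskip
{\bf Theorem 2.3.} (Rademacher \cite{Rad1}; cf. Theorem 4.4 of \cite{Wan}) {\it If
$F$ is bumpy and all $\hat i(c_j)$ are positive, then}
$$\sum_{j=1}^p\frac{\hat\chi(c_j)}{\hat i(c_j)}=\frac{(-1)^{n-1}N}{2(n-1)}.$$

\section{Critical values of loop homology classes on $S^n$}

Let $\hH^t_*$, $t\in\R$, be the Rabinowitz Floer homology of the unit cosphere
bundle of $F$ in the action range $(-\infty,t)$. There are natural maps
$\hH^t_*\to\hH^{t'}_*$ for $t\le t'$, with direct limit $\hH_*=\hH^\infty_*$. The
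following known facts are all that we use from Floer theory.

\medskip
{\bf Theorem 3.1.} {\it (i) There are associative products
$\hH^s_k\otimes\hH^t_l\to\hH^{s+t}_{k+l-n}$, compatible with the natural maps.

(ii) For $0<t\le\infty$ there are exact sequences, natural in $t$,
$$0\to H_k(\Lm^t)\to\hH^t_k\to H^{1-k}(\Lm)\to0.$$
For $t=\infty$ the first map is a ring homomorphism. For $s>0$, multiplication by
$y_1=[S^n]\in H_n(\Lm^s)$ is the natural map $\hH^t_*\to\hH^{s+t}_*$.

(iii) For regular $t>0$ we have $\hH^{-t}_k\cong H^{1-k}(\Lm,\Lm^t)$, and the map
$\hH^{-t}_k\to\hH_k\to H^{1-k}(\Lm)$ corresponds to the map induced by inclusion.

(iv) The class $U$ is invertible in $\hH_*$.}

\medskip
The filtered product and the duality in (iii) are constructed in \S10 and \S9 of
\cite{CiO}; see also \S2.1 of \cite{CHO}. The sequence in (ii) is the long exact
sequence of \cite{CFO}. Its connecting map is given by the Euler characteristic of
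$S^n$, which vanishes mod $2$. Filtered symplectic homology is identified with
$H_*(\Lm^t)$ by \cite{AS1} (see \cite{GoX} for Finsler metrics), and the products
are identified by \cite{AS2}. The ring $\hH_*$ does not depend on $F$. Uebele's
theorem \cite{Ueb}, applied to the round metric, gives an invertible element of
degree $3n-2$ (cf. \S2 of \cite{CHO}). By (ii) this element is $U^2$, which gives
(iv).

For $0\ne X\in H_*(\Lm)$ let $\cv(X)$ be the infimum of those $t$ for which $X$
comes from $H_*(\Lm^t)$. Then $X$ comes from $H_*(\Lm^t)$ if and only if
$\cv(X)<t$. We have $\cv(x_0)=\cv(y_1)=0$. For any other basis element $X$, the
number $\tau=\cv(X)$ is critical, and the group in Proposition 2.1 (ii) is non-zero
in the degree of $X$. Define
$$\alpha_q=\min\{\cv(x_q),\cv(y_q)\},\qquad
\beta_q=\max\{\cv(x_q),\cv(y_q)\},\qquad q\in\N,$$
$$\K(t)=\ker\big(H_*(\Lm^t)\to H_*(\Lm)\big).$$
By Theorem 3.1 (ii), $\K(t)$ is also the kernel of $\hH^t_*\to\hH_*$. For the same
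reason, a class of $H_*(\Lm)$ which comes from $\hH^t_*$, $t>0$, comes from
$H_*(\Lm^t)$.

\medskip
{\bf Lemma 3.2.} {\it (i) For $q\in\N$ and $t>-\cv(x_{q-1})$, the class $U^{-q}$
comes from $\hH^t_*$.

(ii) We have $0=\alpha_1\le\beta_1\le\alpha_2\le\beta_2\le\cdots$. For odd $q$ we
have $\alpha_q=\cv(y_q)$ and $\beta_q=\cv(x_q)$.

(iii) The sequences $\alpha_q/q$ and $\beta_q/q$ have a common limit $\mu>0$.}

\medskip
{\bf Proof.} (i) The degree of $U^{-q}$ is $k=n-q(n-1)$, which is $1$ or negative.
So $H_k(\Lm)=0$, and $U^{-q}$ is the non-zero element of
$\hH_k\cong H^{(q-1)(n-1)}(\Lm)$. For $q=1$ apply Theorem 3.1 (ii). For $q\ge2$ this
cohomology class is dual to $x_{q-1}$, so it vanishes on $\Lm^s$ for
$s<\cv(x_{q-1})$. Now apply Theorem 3.1 (iii).

(ii) The sets $\Lm^t$ are $S^1$-invariant. Hence Theorem 2.2 (ii) gives
\begin{equation}\label{odd}
\cv(y_q)\le\cv(x_q)\quad\mbox{for odd }q.
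\end{equation}
Let $q\ge2$. The classes $x_0$ and $U^{-1}$ come from $\hH^t_*$ for all $t>0$, and
$x_{q-1}=U^{-1}x_q=x_0y_q$, $y_{q-1}=U^{-1}y_q$. Therefore
$$\cv(x_{q-1})\le\cv(x_q),\qquad\cv(x_{q-1})\le\cv(y_q),\qquad
\cv(y_{q-1})\le\cv(y_q).$$
Using (\ref{odd}) for whichever of $q-1$, $q$ is odd, we also get
$\cv(y_{q-1})\le\cv(x_q)$. Thus $\beta_{q-1}\le\alpha_q$.

(iii) The sequence $\cv(U^q)$ is subadditive, so $\mu=\lim\cv(U^q)/q$ exists. By
(ii) it is the limit of both sequences. There is $\kappa>0$ with
$\Lm^{\kappa s}\subset Y^s$ for all $s$. Theorem 2.2 (iii) then gives
$\cv(y_{2j+1})\ge2\pi\kappa j$, so $\mu>0$. \hb

{\bf Lemma 3.3.} {\it Let $0<s\le s'$, and suppose that $\K(s)$ maps to zero in
$H_*(\Lm^{s'})$. If
$$\cv(y_{q+1})<t<\cv(x_{q-1})+s$$
for some $q\in\N$, then $\K(t)$ maps to zero in $H_*(\Lm^{t+s'})$.}

\medskip
{\bf Proof.} Choose $u\in\hH^t_*$ representing $U^q=y_{q+1}$. By Lemma 3.2 (i) we
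can choose $v\in\hH^{s-t}_*$ representing $U^{-q}$. Let $X\in\K(t)$. The elements
$uv-y_1$ and $vX$ of $\hH^s_*$ vanish in $\hH_*$. So they lie in $\K(s)$, and vanish
in $\hH^{s'}_*$. Hence $X=y_1X=(uv)X=u(vX)=0$ in $\hH^{t+s'}_*$. Finally,
$H_*(\Lm^{t+s'})$ injects into this group. \hb

{\bf Lemma 3.4.} (cf. Theorem B of \cite{ShZ}) {\it The function $\dim\K(t)$ is
bounded on the set of regular values.}

\medskip
{\bf Proof.} Fix a regular $s>4\,\cv(U)$. Since $\K(s)$ is finite dimensional, it
maps to zero in $H_*(\Lm^{s'})$ for some $s'\ge s$. It suffices to consider
$t>\cv(y_3)$. Let $q$ be the largest even integer with $\cv(y_{q+1})<t$. By
(\ref{odd}),
$$t\le\cv(y_{q+3})\le\cv(y_{q-1})+4\,\cv(U)<\cv(x_{q-1})+s.$$
Choose a regular $t'\in[t+s',t+s'+1]$. Lemma 3.3 gives
$\dim\K(t)\le\dim H_*(\Lm^{t'},\Lm^t)$. By (F), the number of closed geodesics with
length in $[t,t']$ is bounded independently of $t$. The lemma now follows from
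Proposition 2.1. \hb

\section{Smith inequalities on $(S^n,F)$}

{\bf Lemma 4.1.} {\it We have
$$\dim H_*(\Lm^t)\le\dim H_*(\Lm^{2t})-2\,\rank\Delta,$$
where $\Delta$ acts on $H_*(\Lm^{2t})$. If $\Lm^t\subset Y^s$ and
$\Lm^{2t}\subset Y^{2s}$, the same holds for the pairs $(Y^s,\Lm^t)$ and
$(Y^{2s},\Lm^{2t})$.}

\medskip
{\bf Proof.} Let $Z$ be $\Lm^{2t}$ or $(Y^{2s},\Lm^{2t})$. The map
$\gamma\mapsto\gamma^2$ identifies $\Lm^t$, respectively $(Y^s,\Lm^t)$, with the
fixed point set $Z'$ of $\Z_2\subset S^1$ in $Z$. Each sublevel set retracts
$\Z_2$-equivariantly by deformation onto a finite dimensional manifold of broken
geodesics with an even number of break points. So the localization theorem (cf.
Chapter VII of \cite{Bre}) applies to the sublevel sets, and by the five lemma to
the pair. It says that $\dim H^*(Z')$ is the rank of the Borel cohomology
$H^*_{\Z_2}(Z)$ over $H^*(B\Z_2)=\Z_2[w]$.

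Since $S^1$ is connected, the spectral sequence of the Borel fibration has
$E_2=\Z_2[w]\otimes H^*(Z)$. In the corresponding spectral sequence for $S^1$, the
differential $d_2$ is the transpose $\Delta^*$ multiplied by the generator of
$H^2(BS^1)$. This generator restricts to $w^2$. By naturality,
$d_2=w^2\otimes\Delta^*$ for $\Z_2$. Thus $E_3$ has rank
$\dim H_*(Z)-2\,\rank\Delta$, and the rank of $E_\infty$ is not larger. \hb

For regular $t$ define
$$a(t)=\#\{q\mid\alpha_q<t\},\qquad b(t)=\#\{q\mid\beta_q<t\},$$
$$g(t)=\tfrac12\dim H_*(\Lm^t)-1-b(t).$$
These functions are locally constant, and $g$ is integer valued by (\ref{euler}).
By Lemma 3.2 we have $a-b\in\{0,1\}$, and $a(t)/t$ and $b(t)/t$ tend to $1/\mu$ as
$t\to\infty$. The image of $H_*(\Lm^t)$ in $H_*(\Lm)$ has dimension $1+a(t)+b(t)$.
Hence
\begin{equation}\label{ker}
\dim\K(t)=2g(t)+1-\big(a(t)-b(t)\big).
\end{equation}
In particular $g\ge0$, and $\K(t)=0$ implies $g(t)=0$. By Lemma 3.4, $g$ attains a
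finite maximum $G$.

\medskip
{\bf Lemma 4.2.} {\it If $2t$ is regular, then so is $t$, and
\begin{align}
g(t)+b(t)&\le g(2t)+[b(2t)/2],\label{S1}\\
g(t)-a(t)&\le g(2t)-[a(2t)/2].\label{S2}
\end{align}
Consequently $g(t)\le g(2t)$.}

\medskip
{\bf Proof.} Twice a critical value is critical, which gives the first assertion.
For each odd $q\le b(2t)$ the class $x_q$ has a preimage in $H_*(\Lm^{2t})$, and
$\Delta$ maps it to a preimage of $y_q\ne0$. Thus
$\rank\Delta\ge b(2t)-[b(2t)/2]$, and Lemma 4.1 gives (\ref{S1}).

Next let $s=2\pi j+1$, with $j$ so large that $\Lm^t\subset Y^s$,
$\Lm^{2t}\subset Y^{2s}$ and $a(2t)\le4j$. By Theorem 2.2 (iii), the map
$H_*(\Lm^t)\to H_*(Y^s)$ has kernel $\K(t)$, and its cokernel has dimension
$4j+1-a(t)-b(t)$. By (\ref{ker}), and by the same argument for $2t$,
\begin{align*}
\dim H_*(Y^s,\Lm^t)&=4j+2+2g(t)-2a(t),\\
\dim H_*(Y^{2s},\Lm^{2t})&=8j+2+2g(2t)-2a(2t).
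\end{align*}
For odd $q$ with $a(2t)<q\le4j$, the class $y_q=\Delta x_q$ of $H_*(Y^{2s})$ has
non-zero image in $H_*(Y^{2s},\Lm^{2t})$. So on the latter group
$$\rank\Delta\ge2j-a(2t)+[a(2t)/2].$$
Now Lemma 4.1 gives (\ref{S2}).

Adding (\ref{S1}) and (\ref{S2}), and using $b\le a\le b+1$, we get
$2g(t)-1\le2g(2t)$. Since $g$ is integer valued, $g(t)\le g(2t)$. \hb

{\bf Lemma 4.3.} {\it Suppose that $g=G$ at all regular points of an open interval
$I\subset(0,\infty)$. Then the same is true for $2I$. Moreover, whenever
$k\in\N$ and $k\mu\in I$, we have}
\begin{equation}\label{pin}
\alpha_k\le k\mu\le\beta_k.
\end{equation}

{\bf Proof.} The first assertion follows from Lemma 4.2. For all $t\in I$ outside a
countable set, the numbers $2^lt$, $l\ge0$, are all regular, and so $g(2^lt)=G$.
Then (\ref{S1}) and (\ref{S2}) give
$$2b(2^lt)\le b(2^{l+1}t),\qquad a(2^{l+1}t)+1\le2\big(a(2^lt)+1\big).$$
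Hence $b(t)\le2^{-l}b(2^lt)$ and $2^{-l}a(2^lt)\le a(t)+1$. Letting $l\to\infty$,
we obtain
$$b(t)\le t/\mu\le a(t)+1.$$
If $t<k\mu$, this gives $b(t)<k$, that is, $\beta_k\ge t$. If $t>k\mu$, it gives
$a(t)\ge k$, that is, $\alpha_k<t$. Now let $t$ tend to $k\mu$ from either side. \hb

\section{Proof of the main theorems}

From now on we assume (\ref{mean}). Fix $\ep$ with
\begin{equation}\label{eps}
0<\ep<\min_{1\le j\le p}\left\{\mu,\ \frac{L_j}{4},\
\Big(\frac{\hat i(c_j)}{n-1}-1\Big)\mu\right\}.
\end{equation}
Call an even $q\in\N$ {\it recurrent} if there are $m_1,\ldots,m_p\in\N$ with
$|2m_jL_j-q\mu|<\ep$ for all $j$. The recurrent integers are the return times of a
translation of a torus to a neighborhood of the origin. Hence they form an infinite
set with bounded gaps. For recurrent $q$ we write
$$C=q\mu,\qquad d=q(n-1).$$
Since $L_j>4\ep$, the closed geodesics with length in $[C-3\ep,C+3\ep]$ are exactly
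the $c_j^{2m_j}$, and their lengths lie in $(C-\ep,C+\ep)$.

\medskip
{\bf Lemma 5.1.} {\it Let $q$ be recurrent and large enough. If some iterate
$c_j^l$ satisfies $|L(c_j^l)-C|\le\mu$ and $|\hat i(c_j^l)-d|\le4n+2p$, then
$l=2m_j$ and}
\begin{equation}\label{ratio}
\hat i(c_j)=(n-1)L_j/\mu.
\end{equation}

{\bf Proof.} The hypotheses give $l\,|\hat i(c_j)-(n-1)L_j/\mu|\le5n+2p$ and
$l\ge(q-1)\mu/L_j$. For large $q$ this forces (\ref{ratio}). Then $L_j>\mu+\ep$ by
(\ref{eps}), while $|l-2m_j|L_j<\mu+\ep$. So $l=2m_j$. \hb

{\bf Lemma 5.2.} {\it We have $g\equiv0$, and (\ref{pin}) holds for all $k\in\N$.
For every large recurrent $q$,}
\begin{equation}\label{window}
\alpha_{q-1}<C-\ep<\beta_{q-1}\le\alpha_q\le\beta_q\le\alpha_{q+1}<C+\ep<\beta_{q+1}.
\end{equation}

{\bf Proof.} We first prove the following.

\smallskip
{\bf Claim.} {\it If $q$ is large and recurrent, and (\ref{pin}) holds for
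$k=q-1,q,q+1$, then (\ref{window}) holds and $g(C+\ep)=0$.}

\smallskip
By (\ref{pin}) and Lemma 3.2 (ii),
$$\alpha_{q-1}\le C-\mu\le\beta_{q-1}\le\alpha_q\le C\le\beta_q\le\alpha_{q+1}
\le C+\mu\le\beta_{q+1}.$$
As $q$ is even, $\beta_{q-1}=\cv(x_{q-1})$ and $\alpha_{q+1}=\cv(y_{q+1})$. These
two classes have degrees $d-n+1$ and $d+n$. By (\ref{supp}), each of the two values
is the length of a closed geodesic whose mean index differs from $d$ by at most
$4n$. By Lemma 5.1 both values lie in $(C-\ep,C+\ep)$. This proves (\ref{window}).

We have $\K(2\ep)=0$, since $2\ep<\min_jL_j$. By (\ref{window}), Lemma 3.3 applies
with $s=s'=2\ep$ and $t=C+\ep$. So $\K(C+\ep)$ maps to zero in $H_*(\Lm^{C+3\ep})$.
There is no critical value in $[C+\ep,C+3\ep]$, hence $\K(C+\ep)=0$. The claim
follows from (\ref{ker}).

\smallskip
Now $g=G$ on some open interval. By Lemma 4.3, $g=G$ at the regular points of
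arbitrarily long open intervals $I$. Since the recurrent integers have bounded
gaps, such an $I$ contains $[C-\mu,C+\mu]$ for some large recurrent $q$. Lemma 4.3
and the claim give $G=g(C+\ep)=0$. Thus Lemma 4.3 applies to $I=(0,\infty)$, and the
claim applies to every large recurrent $q$. \hb

Since $g\equiv0$, the space $H_*(\Lm^t)$ has a basis consisting of preimages of
$x_0$ and of $x_k,y_k$ for $1\le k\le b(t)$, and of exactly one further class. Let
$r(t)$ be its degree. Then
\begin{equation}\label{poin}
\sum_k\dim H_k(\Lm^t)\,z^k=1+(1+z)\sum_{k=1}^{b(t)}z^{k(n-1)}+z^{r(t)},
\end{equation}
and $r(t)\equiv n$ mod $2$ by (\ref{euler}). If $a(t)=b(t)$, the further class can
be chosen to span $\K(t)$. Otherwise $\alpha_k<t<\beta_k$ for some $k$, and
$\K(t)=0$. In that case the further class is a preimage of $x_k$ or $y_k$. Hence
\begin{equation}\label{gap}
\alpha_k<t<\beta_k\quad\Longrightarrow\quad r(t)\in\{k(n-1),\,k(n-1)+1\},
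\end{equation}
and the parity of $r(t)$ decides which value occurs.

Let $\tau\in(t,t')$ be the only critical value in $[t,t']$, and write $r=r(t)$,
$r'=r(t')$. The kernel of $H_*(\Lm^t)\to H_*(\Lm^{t'})$ lies in $\K(t)$. So it is
concentrated in degree $r$ and has dimension $\delta\in\{0,1\}$, where $\delta=1$
is possible only if $a(t)=b(t)$. By (\ref{level}) and the exact sequence of the
pair, the polynomial (\ref{poin}) increases by $(1+z)(V_\tau(z)-\delta z^r)$ from
$t$ to $t'$. Therefore
\begin{equation}\label{V}
V_\tau(z)=\delta z^r+\sum_{k:\,\beta_k=\tau}z^{k(n-1)}+\frac{z^{r'}-z^r}{1+z}.
\end{equation}
For $r'>r$ the last term equals $-z^r+z^{r+1}-z^{r+2}+\cdots+z^{r'-1}$. Recall that
the coefficients of $V_\tau$ are non-negative. We keep the notation
$t,t',r,r',\delta$ for whichever critical value is under discussion.

\medskip
{\bf Lemma 5.3.} {\it If $V_\tau(1)\ge2$, then $\tau\in\mu\N$.}

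\medskip
{\bf Proof.} By (\ref{V}), $V_\tau(1)=\delta+\#\{k\mid\beta_k=\tau\}$. Let $k$ be
the largest integer with $\beta_k=\tau$. Then either $\beta_{k-1}=\tau$, or
$\delta=1$ and so $a(t)=b(t)<k$. In both cases $\alpha_k=\tau=\beta_k$. Hence
$\tau=k\mu$ by (\ref{pin}). \hb

{\bf Proof of Theorem 1.1.} Fix a large recurrent $q$, and consider the critical
values $\tau$ in $J=(C-\ep,C+\ep)$. There are at most $p$ of them. By
(\ref{window}) and (\ref{gap}),
\begin{equation}\label{ends}
r(C-\ep)=d-n+2,\qquad r(C+\ep)=d+n.
\end{equation}
Also by (\ref{window}), the sum in (\ref{V}) can contain only $z^{d-n+1}$, if
$\tau=\beta_{q-1}$, and $z^d$, if $\tau=\beta_q$. Note that $d$ is even.

\smallskip
{\bf Step 1.} {\it At $\tau=\beta_{q-1}$ we have $r'\le r$.}

Here $\alpha_{q-1}<t<\beta_{q-1}$, so $\delta=0$ and $r=d-n+2$. Since $n\ge3$, the
sum in (\ref{V}) does not contain $z^r$. If $r'>r$, the coefficient of $z^r$ in
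$V_\tau$ would be $-1$.

\smallskip
{\bf Step 2.} {\it At every critical value in $J$ we have $r'\le r+2$.}

Suppose $r'\ge r+4$. The last term of (\ref{V}) has coefficient $-1$ in the degrees
$r,r+2,\ldots,r'-2$, which have the parity of $n$. Only $\delta z^r$ and $z^d$ can
compensate for these terms. Hence
$$\delta=1,\qquad\tau=\beta_q,\qquad r=d-2,\qquad r'=d+2,$$
and $n$ is even. From $\delta=1$ and $\alpha_{q-1}<t<\beta_q$ we get
$a(t)=b(t)=q-1$. So $\beta_{q-1}<t$, and (\ref{V}) becomes
$V_\tau(z)=z^{d-1}+z^{d+1}$.

In the notation of Section 2, this means $H_{d+1}(\Lm^{t'},\Lm^t)=I_{d+1}$ and
$I_d=0$. So the Bockstein vanishes on $H_{d+1}(\Lm^{t'},\Lm^t)$. Choose a preimage
of $y_q$ in $H_{d+1}(\Lm^{t'})$. By Theorem 2.2 (ii), its Bockstein is a preimage of
$x_q$. This Bockstein maps to zero in $H_d(\Lm^{t'},\Lm^t)$, so it comes from
$H_d(\Lm^t)$. Thus $\cv(x_q)<t$, which contradicts $a(t)=q-1$.

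\smallskip
{\bf Step 3.} {\it We have $p\ge n$.}

By (\ref{ends}), $r$ increases by $2(n-1)$ across $J$. By Step 2, it increases at
no fewer than $n-1$ critical values. By Step 1, $\beta_{q-1}$ is a further critical
value in $J$. Hence $p\ge n$.

\smallskip
{\bf Step 4.} {\it If $n$ is odd and $p=n$, then some closed geodesic $c$ has
$\nu(c)\ge2$ and $\hat i(c)=d$.}

In this case $J$ contains exactly $n$ critical values, and each is the length of
exactly one closed geodesic. Moreover $r'=r+2$ at each of them other than
$\beta_{q-1}$. Let $c$ be the closed geodesic of length $\tau=\beta_q$. If
$\tau=\beta_{q-1}$, then $V_\tau(1)\ge2$ by (\ref{V}). Otherwise $r'=r+2$. Since $r$
is odd and $d$ is even, the coefficient of $z^r$ in (\ref{V}) forces $\delta=1$,
and again $V_\tau(1)\ge2$.

Thus $\dim W_*(c)\ge2$, and $\nu(c)\ge2$ by Proposition 2.1. Lemma 5.3 gives
$L(c)=q\mu$. Since $\tau$ is $\cv(x_q)$ or $\cv(y_q)$, we have
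$|\hat i(c)-d|\le4n$ by (\ref{supp}). Now (\ref{ratio}) gives
$\hat i(c)=q(n-1)\in2(n-1)\Z$. This completes the proof. \hb

{\bf Proof of Theorem 1.3.} Now $V_\tau(z)=\sum_{L(c)=\tau}z^{i(c)}$.

\smallskip
{\bf Step 1.} {\it Proof of (i).}

Let $q$ be large and recurrent. By (\ref{ends}) and Step 2 of the previous proof,
$|r(t)-d|\le n+2p$ for regular $t\in J$. By (\ref{V}) the same bound holds for
$|i(c_j^{2m_j})-d|$. So Lemma 5.1 gives (\ref{ratio}) for every $j$. This proves the
first assertion, and by (\ref{mean})
$$\theta_j:=\frac{\mu}{L_j}=\frac{n-1}{\hat i(c_j)}\in(0,1).$$

Let $A(t)$ be the number of closed geodesics, prime or not, of length less than $t$
whose index has the parity of $n-1$. We add the coefficients of this parity in
(\ref{V}) over all $\tau<t$. Since $r=n$ near $0$, this gives
$$A(t)=\frac{r(t)-n}{2}+\#\{1\le k\le b(t)\mid (k-1)(n-1)\mbox{ is even}\}.$$
Suppose $\alpha_k<t<\beta_k$, so that $b(t)=k-1$. By (\ref{gap}), the two summands
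are
$$\begin{array}{lll}
(k-1)(n-1)/2&\mbox{and }\ k-1,&\mbox{if $n$ is odd},\\
(k-1)(n-1)/2&\mbox{and }\ (k-1)/2,&\mbox{if $n$ is even and $k$ is odd},\\
(k(n-1)-n)/2&\mbox{and }\ k/2,&\mbox{if $n$ and $k$ are even}.
\end{array}$$
In all cases,
\begin{equation}\label{count}
A(t)=(k-1)N/2\qquad\mbox{for regular }t\in(\alpha_k,\beta_k).
\end{equation}

Put $e_j=1$ if $i(c_j)\equiv n-1$ mod $2$, and $e_j=0$ otherwise. Define $e_j'$ in
the same way from $i(c_j^2)$. By (\ref{window}) and (\ref{count}),
\begin{equation}\label{two}
\sum_jm_j(e_j+e_j')=A(C+\ep)=\frac{qN}{2},\qquad
\sum_je_j'=A(C+\ep)-A(C-\ep)=N.
\end{equation}
As $q\to\infty$ we have $2m_j/q\to\theta_j$. The first equation and Theorem 2.3
therefore give
\begin{equation}\label{dens}
\sum_j\theta_j\,\frac{e_j+e_j'}{2}=\frac N2=\sum_j\theta_j\,(-1)^{n-1}\hat\chi(c_j).
\end{equation}
The number $(-1)^{n-1}\hat\chi(c_j)$ equals $(e_j+e_j')/2$ if $e_j=1$, and is
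negative if $e_j=0$. Hence $e_j=1$ for all $j$. The second equation of (\ref{two})
now completes the proof of (i).

\smallskip
For (ii), assume that all $\theta_j$ are irrational. Let $B=\{j\mid e_j'=0\}$, and
for $\theta\in(0,1)$ put
$$w(\theta)=\#\{j\mid\theta_j=\theta\}-\#\{j\in B\mid\theta_j/2=\theta\}.$$

{\bf Step 2.} {\it We have $w(\theta)=w(1-\theta)$ for all $\theta$.}

Every $k\mu$ is now regular, so $\alpha_k<k\mu<\beta_k$ by (\ref{pin}). Thus
(\ref{count}) reads
$$\sum_j[k\theta_j]-\sum_{j\in B}[k\theta_j/2]=(k-1)N/2,\qquad k\in\N.$$
By (\ref{dens}), it follows that $\sum_\theta w(\theta)\{k\theta\}$ does not depend
on $k$. Put $w'(\theta)=w(\theta)-w(1-\theta)$, and let $S$ be the finite set of
$\theta<1/2$ with $w'(\theta)\ne0$. For irrational $\theta$ we have
$\{k(1-\theta)\}=1-\{k\theta\}$. So $\sum_{\theta\in S}w'(\theta)\{k\theta\}$ does
not depend on $k$ either.

Let $\theta$ and $\varphi$ be irrational. Approximate $\{x\}$ in the mean by its
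Fourier polynomials, and use the equidistribution of $k\theta$ mod $1$. This shows
that the mean value over $k\in\N$ of $\{k\theta\}e^{-2\pi\sqrt{-1}k\varphi}$ is
$\sqrt{-1}/(2\pi l)$ if $\varphi\equiv l\theta$ mod $1$ for some $l\in\Z$, and is
zero otherwise.

Suppose $S\ne\emptyset$. Among the cyclic subgroups of $\R/\Z$ generated by
elements of $S$ choose a maximal one, with generator $\varphi\in S$. If
$\varphi\equiv l\theta$ with $\theta\in S$, then $l=\pm1$ by maximality. So
$\theta=\varphi$, because both lie in $(0,1/2)$. Now multiply the constant sum by
$e^{-2\pi\sqrt{-1}k\varphi}$ and take the mean value. We get $w'(\varphi)=0$, a
contradiction.

\smallskip
{\bf Step 3.} {\it Proof of (ii).}

Suppose $j\in B$, and put $\theta=\theta_j/2<1/2$. The function $w$ is non-negative
on $(1/2,1)$, so $w(\theta)\ge0$ by Step 2. Hence $\theta_l=\theta$ for some $l$.
Then $c_l$ and $c_j^2$ are different closed geodesics of the same length
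$\tau=\mu/\theta_l$, and $V_\tau(1)\ge2$. By Lemma 5.3, $\theta_l$ is rational, a
contradiction.

Thus $B=\emptyset$, and $p=N$ by (\ref{two}). By Step 2 the numbers $\theta_j$ form
$N/2$ pairs $(1\pm a_k)/2$ with $a_k\in(0,1)$. After rescaling $F$ so that
$\mu=\pi$, the lengths $L_j=\mu/\theta_j$ are $2\pi/(1\pm a_k)$. \hb

\end{document}
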